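\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}

\title{\bf\large On the cliques of the enhanced power graph and\\ the number of primes dividing the order of a group
\thanks{2020 \emph{Mathematics Subject Classification}: 20D60, 05C25, 20D06, 11N32.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small Let $G$ be a finite group. Write $\rho$ for the number of primes dividing $|G|$, and $\sigma$ for the largest number of primes dividing the order of an element, or equivalently the size of a maximal clique of the \emph{enhanced power graph}. It is a long-standing problem to find how fast $\rho$ can grow with $\sigma$, and the known upper bounds are of order $\sigma^4$. We prove that $\rho\le\frac14\sigma^3+10\sigma^2+40\sigma$. We also show that the exponent $3$ is the right one if Schinzel's Hypothesis~H holds, since there are then simple groups with $\sigma$ arbitrarily large and $\rho\ge\frac1{16}\sigma^3$. Without any hypothesis, we prove that a class of finite groups closed under sections satisfies a linear bound if and only if it omits some finite group. For groups whose composition factors of Lie type have bounded rank, the best bound is asymptotic to $\frac14\sigma^2$.}
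\end{abstract}

\section{Introduction}

We first fix the terminology for graphs and for groups.

A \emph{clique} of a graph $\Gamma$ is a set of mutually adjacent vertices. We write $\omega(\Gamma)$ for the largest size of a clique and $\chi(\Gamma)$ for the chromatic number.

Groups are finite unless we say otherwise. The set of primes dividing $|G|$ is $\pi(G)$, and the order of an element $g$ is $o(g)$. A \emph{section} of $G$ is a quotient of a subgroup. For a set $\pi$ of primes, a \emph{Hall $\pi$-subgroup} is a $\pi$-subgroup whose index has no prime factor in $\pi$. The \emph{rank} of a group of Lie type is the rank of the ambient simple algebraic group, and the Tits group is counted as sporadic. We write $\PSL_n^+$ and $\PSL_n^-$ for the linear and unitary groups, and similarly for $\GL$ and $\SL$. The $j$th prime is $p_j$, the number of primes not exceeding $x$ is $P(x)$, and $\Phi_d$ is the $d$th cyclotomic polynomial.

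The two numbers studied in this paper are
\[
\rho(G)=|\pi(G)|,\qquad \sigma(G)=\max_{g\in G}|\pi(\langle g\rangle)|.
\]
If $X$ is a section of $G$, then $\sigma(X)\le\sigma(G)$. We use this without comment.

The problem of bounding $\rho(G)$ in terms of $\sigma(G)$ is usually attributed to Shi, and is the analogue for element orders of Huppert's $\rho$--$\sigma$ problem for character degrees. Zhang \cite{zhang} showed that a bound exists. For solvable groups, Keller \cite{keller} obtained a linear bound, and Bellotti, Keller and Trudgian \cite{bkt} proved that $\rho\le5\sigma$; see also the recent paper of Jabara and Keller \cite{jk}. For arbitrary groups the first polynomial bound, of order $\sigma^4\log\sigma$, is due to Moret\'o \cite{moreto}. Hung and Yang \cite{hy} improved it to $210\sigma^4$, and the constant was lowered in \cite{bkt}. As far as we know, the exponent $4$ has not been improved. The alternating groups show that it cannot be less than $2$.

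The problem can be restated using two graphs studied by Aalipour, Akbari, Cameron, Nikandish and Shaveisi \cite{aacns}. In the \emph{power graph} $\mathcal G(G)$, two elements are adjacent when one is a power of the other. In the \emph{enhanced power graph} $\mathcal G_e(G)$, they are adjacent when they generate a cyclic group. It is shown in \cite{aacns} that the maximal cliques of $\mathcal G_e(G)$ are cyclic subgroups, and that the two graphs coincide precisely when $\sigma(G)\le1$. So bounding $\rho(G)$ is a matter of covering $\pi(G)$ by few cliques. We colour the primes of each simple composition factor, using the same colours for all factors, and then merge the cliques of each colour along a chief series. The number of cliques needed is thus a maximum over the composition factors rather than a sum, and this saves a factor of $\sigma$.

The results are arranged as follows.
\begin{itemize}\itemsep0pt
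\item Section~\ref{s:cliques} translates the problem into graph-theoretic terms and collects primes from different chief factors in one solvable subgroup.
\item Section~\ref{s:simple} deals with simple groups. Essentially cubic bounds for these are already in \cite{moreto,hy}, and the idea of bounding the rank by means of primitive prime divisors comes from those papers. We need a statement about coverings, which we prove in full.
\item In Section~\ref{s:cubic} we prove the main result: every finite group satisfies
\[
\rho\le\tfrac14\sigma^3+10\sigma^2+40\sigma .
\]
\item In Section~\ref{s:rank} we show that $\rho\le(8d+110)\sigma$ if $A_d$ is not a section of $G$. This extends Keller's linear bound to every proper class closed under sections. For bounded Lie rank we obtain the sharp bound $(\frac14+o(1))\sigma^2$.
\item In Section~\ref{s:sharp} we show that, under Schinzel's Hypothesis~H, the main result is best possible to within a factor of about $4$.
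\end{itemize}
The upper bounds use the classification of finite simple groups and are unconditional. The cubic lower bound is conditional, and Remark~\ref{r:need} explains why some information from number theory cannot be avoided there.

\section{Cliques and solvable subgroups}\label{s:cliques}

Let $\mathcal D(G)$ be the graph on the elements of prime order of $G$ whose edges are the edges of $\mathcal G_e(G)$ that do not belong to $\mathcal G(G)$.

\begin{lem}\label{l:graph}
Let $G\ne1$. Then $\sigma(G)$ is the largest number of primes dividing the size of a maximal clique of $\mathcal G_e(G)$. Moreover, $\omega(\mathcal D(G))=\sigma(G)$ and $\chi(\mathcal D(G))\le\rho(G)$.
\end{lem}

\begin{proof}
By \cite[Section 4.3]{aacns}, every clique of $\mathcal G_e(G)$ lies in a cyclic subgroup. Since cyclic subgroups are cliques, the first assertion follows. Adjacent vertices of $\mathcal D(G)$ have different orders, so colouring by order is proper. A clique of $\mathcal D(G)$ therefore consists of elements of distinct prime orders in one cyclic subgroup. Conversely, every such set is a clique.
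\end{proof}

We shall use the solvable case in the following form.

\begin{thm}[\cite{bkt}]\label{t:solv}
If $H$ is solvable, then $\rho(H)\le5\sigma(H)$.
\end{thm}

The next lemma lets us apply it inside an arbitrary group. The proof combines two standard devices, the Frattini argument and minimal supplements.

\begin{lem}\label{l:solv}
Let $1=G_0\le G_1\le\dots\le G_m=G$ be normal subgroups of $G$. For each $i$, let $\pi_i\subseteq\pi(G_i/G_{i-1})$ be a set, possibly empty, such that $G_i/G_{i-1}$ has a nilpotent Hall $\pi_i$-subgroup. Then $G$ has a solvable subgroup $H$ with $\pi_1\cup\dots\cup\pi_m\subseteq\pi(H)$. In particular,
\[
|\pi_1\cup\dots\cup\pi_m|\le5\sigma(G).
\]
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Thus $G/G_1$ has a solvable subgroup $K/G_1$ whose order is divisible by all primes in $\pi_2\cup\dots\cup\pi_m$. Let $A$ be a nilpotent Hall $\pi_1$-subgroup of $G_1$. By Wielandt's theorem \cite{wielandt}, all Hall $\pi_1$-subgroups of $G_1$ are conjugate to $A$ in $G_1$. Hence $K=G_1N_K(A)$.

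Choose $L\le N_K(A)$ minimal subject to $K=G_1L$. If a maximal subgroup $M$ of $L$ did not contain $L\cap G_1$, then $L=(L\cap G_1)M$ and $K=G_1M$, contrary to minimality. So $L\cap G_1$ lies in the Frattini subgroup of $L$, and is nilpotent. Since $L/(L\cap G_1)\cong K/G_1$, the group $L$ is solvable. It normalizes $A$, so $H=AL$ is a solvable subgroup with the required property. The last assertion follows from Theorem~\ref{t:solv}.
\end{proof}

\section{Simple groups}\label{s:simple}

\subsection{Alternating groups}

Put $\Sigma_j=p_1+\dots+p_j$.

\begin{lem}\label{l:alt}
Let $k\ge1$. If $n<\Sigma_{k+1}$, then $\sigma(A_n)\le k$. If $\sigma(A_n)\le k$, then $n\le\Sigma_{k+1}+1$ and $P(n)<(k+1)^2$.
\end{lem}

\begin{proof}
The length of a cycle is at least the sum of its distinct prime divisors, which gives the first assertion. If $n\ge\Sigma_{k+1}+2$, then $A_n$ contains a disjoint product of two transpositions and cycles of lengths $p_2,\dots,p_{k+1}$, so $\sigma(A_n)>k$.

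Now let $j=k+1$ and $n\le\Sigma_j+1$. If $j=2$, then $n\le6$ and $P(n)\le3$. For $j\ge3$ we have $j\log j<p_j<2j\log j$ (see \cite{rs}). Thus $n\le jp_j<2j^2\log j<p_{j^2}$, and so $P(n)<j^2$.
\end{proof}

\subsection{Groups of Lie type}

In this subsection $T$ is a simple group of Lie type of rank $\ell$, defined over the field of order $q$ and characteristic $p$. Let $\pi^*(T)$ be the set of primes in $\pi(T)$ greater than $\max\{7,\ell+1\}$. We say that $T$ is of \emph{type A} if $T=\PSL^\eps_{\ell+1}(q)$, and we put $\eps=+$ for all other groups.

Suppose that $T$ is not a Suzuki or Ree group. For an odd prime $s\ne p$, let $e(s)$ be the multiplicative order of $\eps q$ modulo $s$. The orders of $q$ and $-q$ modulo $s$ determine each other.

If $T$ is classical, we define the \emph{length} of a positive integer $e$ to be $e/2$ when $e$ is even and $T$ is not of type A, and to be $e$ otherwise. A \emph{block of length $i$} is the number $q^i-\eps^i$ in type A, and either of the numbers $q^i\pm1$ in the other classical types. Thus $s$ divides a block whose length is that of $e(s)$. If $s$ divides $|T|$, the order formulas show that this length is at most $\ell+1$ in type A and at most $\ell$ otherwise.

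\begin{lem}\label{l:hall}
The set $\pi^*(T)$ has a partition into at most $\max\{18,\frac32\ell+2\}$ parts such that $T$ has a nilpotent Hall subgroup for each part. There are at most $18$ parts if $T$ is exceptional. Unless $T$ is a Suzuki or Ree group, the parts are the non-empty sets among $\{p\}\cap\pi^*(T)$ and
\[
R_e=\{s\in\pi^*(T)\setminus\{p\}: e(s)=e\},\qquad e\ge1.
\]
\end{lem}

\begin{proof}
For $\{p\}$ we take a Sylow subgroup. Suppose first that $T$ is not a Suzuki or Ree group, and write $T=\widehat T/Z$, where $\widehat T$ is the group of simply connected type. Then $|\widehat T|=q^N\prod_d\Phi_d(q)^{a_d}$. For every $d$, the group $\widehat T$ has an abelian subgroup of order $\Phi_d(q)^{a_d}$, coming from a Sylow $d$-torus; see \cite{bm} or \cite[Chapter 25]{mt}.

No prime in $\pi^*(T)$ divides $|Z|$, or divides an index $d$ with $a_d>0$. A prime $s\ne p$ divides $\Phi_d(q)$ only if $d$ is the order of $q$ modulo $s$ times a power of $s$. So each $s\in\pi^*(T)\setminus\{p\}$ divides just one of the factors $\Phi_d(q)^{a_d}$, namely the one for which $d$ is that order. It follows that $T$ has an abelian Hall $R_e$-subgroup for each $e$.

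The number of non-empty sets $R_e$ is at most $\ell+1$ in type A, and at most $\ell+\lceil\ell/2\rceil$ in the other classical types. In the exceptional types it is at most $17$. The largest count arises for $E_8$, where $e$ divides one of $14,18,20,24,30$.

For the Suzuki and Ree groups, the $p'$-part of $|T|$ is the product of the following numbers:
\[
\begin{array}{ll}
{}^2B_2(q):& q-1,\quad q\pm\sqrt{2q}+1;\\[2pt]
{}^2G_2(q):& q\pm1,\quad q\pm\sqrt{3q}+1;\\[2pt]
{}^2F_4(q):& (q\pm1)^2,\quad (q\pm\sqrt{2q}+1)^2,\quad q^2-q+1,\quad q^2+q+1\pm\sqrt{2q}\,(q+1).
\end{array}
\]
Each is the order of a maximal torus, and no prime greater than $3$ divides two numbers in the same row. This gives at most $8$ parts.
\end{proof}

For classical groups, a single element can account for several of the sets $R_e$.

\begin{lem}\label{l:blocks}
Let $T$ be classical, and let $N_1,\dots,N_t$ be blocks of total length at most $\ell-1$. Then $T$ has an element whose order is divisible by every odd prime divisor of $N_1\cdots N_t$.
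\end{lem}

\begin{proof}
It is enough to find an abelian subgroup whose order is divisible by these primes.

The group $\GL_i^\eps(q)$ has an element of order $q^i-\eps^i$. So in type A the group $\GL^\eps_{\ell-1}(q)$ has an abelian subgroup of order $N_1\cdots N_t$. The map $g\mapsto\mathrm{diag}(g,\det g^{-1},1)$ embeds $\GL^\eps_{\ell-1}(q)$ in $\SL^\eps_{\ell+1}(q)$, and the image contains no non-trivial scalar. Hence $\GL^\eps_{\ell-1}(q)$ embeds in $T$.

In the other types, a block of length $i$ is the order of an isometry of a non-degenerate symplectic space of dimension $2i$, and also of an orthogonal space of dimension $2i$ and suitable sign. These spaces have total dimension at most $2\ell-2$, so the natural module contains their orthogonal sum. We obtain an abelian group of isometries of order $N_1\cdots N_t$, whose odd part embeds in $T$.
\end{proof}

\begin{lem}\label{l:cover}
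Suppose that $\sigma(T)\le k$. Then $\ell\le\frac12(k+7)^2$, and $T$ has a set of at most $\frac14(k+7)^2+4$ elements such that every prime in $\pi^*(T)$ divides the order of one of them.
\end{lem}

\begin{proof}
A nilpotent group has an element whose order is divisible by all prime divisors of the group order. So one element suffices for each part in Lemma~\ref{l:hall}. Since $k\ge1$, this settles the exceptional groups. Let $T$ be classical, and put $a=1$ in type A and $a=\frac32$ otherwise. The lemma follows from two claims.

\subparagraph*{Claim 1.} $a\ell\le\frac12(k+7)^2$.

Put $m=\lceil(k+4)/a\rceil$. There are at least $am\ge k+4$ positive integers of length at most $m$. The sum of their lengths is $\frac12m(m+1)$ in type A and $\frac12m(m+1)+\lceil m/2\rceil^2$ otherwise, so it is at most $\frac a2(m+1)^2$.

By Zsigmondy's theorem \cite{zsigmondy}, every $e\ge3$ equals $e(s)$ for some odd prime $s\ne p$, with at most one exception. (The exception occurs for $q=2$, and is $e=6$ if $\eps=+$ and $e=3$ if $\eps=-$.) Hence at least $k+1$ odd primes divide a product of blocks of total length at most $\frac a2(m+1)^2$. Since $\sigma(T)\le k$, Lemma~\ref{l:blocks} shows that this total is at least $\ell$. Therefore
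\[
a\ell\le\tfrac12(am+a)^2\le\tfrac12(k+4+2a)^2\le\tfrac12(k+7)^2.
\]

\subparagraph*{Claim 2.} At most $\frac12a\ell+4$ elements suffice.

By Lemma~\ref{l:blocks}, one element accounts for both $R_e$ and $R_{e'}$ if the lengths of $e$ and $e'$ add up to at most $\ell-1$.

In type A, pair $e$ with $\ell-1-e$ for $1\le e\le\ell-2$. This uses at most $(\ell-1)/2$ elements. Four more deal with $R_{\ell-1}$, $R_\ell$, $R_{\ell+1}$ and $p$.

In the other types, the even values of $e$ have lengths $1,\dots,\ell$, and the same pairing of lengths covers them with at most $(\ell-1)/2+2$ elements. Let $u$ be the largest even integer with $u\le\ell-1$. Pairing $e$ with $u-e$ covers the odd values $e<u$ with $\lceil u/4\rceil\le(\ell+1)/4$ elements. Only $e=u+1$ and $p$ remain. The total is at most $\frac34\ell+\frac{15}4$.
\end{proof}

\section{Upper bounds}

Let $r(G)$ be the largest rank of a composition factor of $G$ of Lie type, with $r(G)=0$ if there is none. Let $b(G)$ be the largest of $71$, $r(G)+1$, and the degrees of the alternating composition factors of $G$. We call a prime \emph{large} if it exceeds $b(G)$.

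No sporadic group has order divisible by a prime greater than $71$. So if a large prime divides the order of a non-abelian composition factor $T$, then $T$ is of Lie type and the prime lies in $\pi^*(T)$.

\begin{lem}\label{l:small}
If $G\ne1$, then $P(b(G))\le(\sigma(G)+4)^2$.
\end{lem}

\begin{proof}
Put $\sigma=\sigma(G)\ge1$. We have $P(71)=20$. Lemma~\ref{l:alt} gives $P(n)<(\sigma+1)^2$ for a composition factor $A_n$. Finally, $P(x)\le(x+1)/2$, so Lemma~\ref{l:cover} gives $P(r(G)+1)\le\frac14(\sigma+7)^2+1$. Each of these is at most $(\sigma+4)^2$.
\end{proof}

\subsection{The cubic bound}\label{s:cubic}

The following theorem carries a covering by cliques from the composition factors to the whole group, at the cost of discarding quadratically many primes.

\begin{thm}\label{t:merge}
Let $G\ne1$ and $\sigma=\sigma(G)$. Let $c$ be a positive integer such that, for each composition factor $T$ of Lie type, there are $c$ elements of $T$ whose orders together involve all primes in $\pi^*(T)$. Then there are $c$ elements of $G$ whose orders together involve all but at most $5\sigma^2$ of the large primes in $\pi(G)$. In particular,
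\[
\rho(G)\le c\sigma+5\sigma^2+P(b(G)).
\]
\end{thm}

\begin{proof}
Fix a chief series $1=G_0<G_1<\dots<G_m=G$, and put $F_i=G_i/G_{i-1}$. Choose a minimal set $I$ of indices such that every large prime in $\pi(G)$ divides $|F_i|$ for some $i\in I$.

\subparagraph*{Step 1.} $|I|\le5\sigma$.

By minimality, for each $i\in I$ there is a large prime $s_i$ which divides $|F_i|$ and does not divide $|F_j|$ for any other $j\in I$. These primes are distinct. Apply Lemma~\ref{l:solv} with $\pi_i=\{s_i\}$ for $i\in I$ and $\pi_i=\emptyset$ otherwise.

\subparagraph*{Step 2.} The discarded primes.

Let $i\in I$. If $F_i$ is abelian, put $E_i=\pi(F_i)$, a single prime. Otherwise fix a simple direct factor $T_i$ of $F_i$. It is of Lie type, since $s_i$ divides its order. Let $B_i$ be the group of automorphisms of $T_i$ induced by its normalizer in $G/G_{i-1}$, so that $T_i\le B_i\le\mathrm{Aut}(T_i)$. Let $E_i$ be the set of large primes dividing $|B_i:T_i|$.

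The group $\mathrm{Out}(T_i)$ has a normal series whose factors are the diagonal, field and graph automorphism groups \cite[Theorem 2.5.12]{gls}. The middle factor is cyclic, and no large prime divides the order of the other two. So all primes in $E_i$ divide the order of one cyclic section of $B_i$, and hence of $G$. Thus $|E_i|\le\sigma$ in every case. By Step 1, the set $E=\bigcup_{i\in I}E_i$ has at most $5\sigma^2$ members.

\subparagraph*{Step 3.} Colouring the other primes.

Let $s\in\pi(G)\setminus E$ be large, and let $i(s)$ be the \emph{least} $i\in I$ such that $s$ divides $|F_i|$. Then $F_{i(s)}$ is non-abelian, because $s\notin E$, and $s\in\pi^*(T_{i(s)})$. List the $c$ given elements of each $T_i$ in some order. Give $s$ the colour $j\in\{1,\dots,c\}$, where $j$ is least such that $s$ divides the order of the $j$th element of $T_{i(s)}$.

Fix a colour, and let $S_i$ be the set of primes $s$ of this colour with $i(s)=i$. If $S_i\neq\emptyset$, then $T_i$ has an element $x_i$ of order $\prod_{s\in S_i}s$.

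\subparagraph*{Step 4.} Merging the cliques of one colour.

We show by downward induction on $i$ that $G/G_{i-1}$ has an element whose order has $S_i\cup\dots\cup S_m$ as its set of prime divisors. For $i=m+1$ the identity will do.

Suppose that $G/G_i$ has such an element for the set $S=S_{i+1}\cup\dots\cup S_m$. Taking the $S$-part of a preimage, we obtain $y\in G/G_{i-1}$ with $\pi(\langle y\rangle)=S$. If $S_i=\emptyset$, we are done. Otherwise $i\in I$ and $F_i$ is non-abelian. A prime $s\in S$ does not divide $|T_i|$, since $i(s)>i$. Nor does it divide $|B_i:T_i|$, since it is large and is not in $E_i$. Hence $o(y)$ is coprime to $|B_i|$.

Let $d$ be the length of the orbit of $T_i$ under conjugation by $\langle y\rangle$. Then $y^d$ normalizes $T_i$ and induces an element of $B_i$ whose order divides $o(y)$. So $y^d$ centralizes $T_i$. The elements $x_i,x_i^y,\dots,x_i^{y^{d-1}}$ lie in distinct simple factors of $F_i$, and $y$ permutes them cyclically. Their product $x$ therefore has the same order as $x_i$ and commutes with $y$. The orders of $x$ and $y$ are coprime, so $xy$ is the element we want.

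For $i=1$ we obtain an element of $G$ whose order is divisible by every prime of the chosen colour. In particular, each colour is used on at most $\sigma$ primes, and the inequality follows.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t:main}
Let $G$ be a finite group and $\sigma=\sigma(G)$. Then
\[
\rho(G)\le\tfrac14\sigma^3+10\sigma^2+40\sigma .
\]
\end{thm}

\begin{proof}
We may assume that $\sigma\ge1$. By Lemma~\ref{l:cover}, Theorem~\ref{t:merge} applies with $c=\lfloor\frac14(\sigma+7)^2\rfloor+4$. Together with Lemma~\ref{l:small}, this gives
\[
\rho(G)\le\tfrac14\sigma(\sigma+7)^2+4\sigma+5\sigma^2+(\sigma+4)^2
=\tfrac14\sigma^3+\tfrac{19}2\sigma^2+\tfrac{97}4\sigma+16 .
\]
For $\sigma\ge1$ this is less than the stated bound.
\end{proof}

\begin{cor}
If $G$ is finite and $\omega=\omega(\mathcal D(G))$, then $\chi(\mathcal D(G))\le\frac14\omega^3+10\omega^2+40\omega$.
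\end{cor}

\begin{proof}
Combine Theorem~\ref{t:main} with Lemma~\ref{l:graph}.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} also holds for a locally finite group with $\sigma$ finite, where $\rho$ counts the primes that occur as element orders. Indeed, any finitely many of these primes divide the order of a finite subgroup.
\end{remark}

\subsection{Groups of bounded rank}\label{s:rank}

When $r(G)$ is small, it is better to merge each colour into a solvable subgroup, because then no primes have to be discarded.

\begin{thm}\label{t:rank}
For every finite group $G$,
\[
\rho(G)\le P(b(G))+5\sigma(G)\max\{18,\tfrac32r(G)+2\}.
\]
\end{thm}

\begin{proof}
Let $h$ be the integer part of the maximum. For each composition factor $T$ of Lie type, number the parts in Lemma~\ref{l:hall} from $1$ to $h$, allowing empty parts. Fix a chief series with factors $F_i$, and let $1\le j\le h$. If $F_i$ is a direct power of a group $T$ of Lie type, let $\pi_i$ be the $j$th part for $T$. Put $\pi_i=\pi(F_i)$ if $F_i$ is abelian, and $\pi_i=\emptyset$ in the remaining cases.

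Each $F_i$ has a nilpotent Hall $\pi_i$-subgroup, so $|\bigcup_i\pi_i|\le5\sigma(G)$ by Lemma~\ref{l:solv}. As $j$ varies, these $h$ unions contain all large primes in $\pi(G)$.
\end{proof}

The two corollaries below describe when the growth is linear and when it is quadratic.

\begin{cor}\label{c:linear}
Let $d\ge5$. If $A_d$ is not a section of $G$, then $\rho(G)\le(8d+110)\sigma(G)$. Moreover, for a class $\mathcal C$ of finite groups closed under sections, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] there is a constant $C$ such that $\rho(G)\le C\sigma(G)$ for all $G\in\mathcal C$;
\item[\rm(ii)] $\mathcal C$ is not the class of all finite groups.
\end{enumerate}
\end{cor}

\begin{proof}
A classical group of rank $\ell\ge6$ contains $A_{\ell-1}$, acting by permutation matrices. In type A this follows from the embedding in the proof of Lemma~\ref{l:blocks}. In the other types, let $A_{\ell-1}$ permute $\ell-1$ mutually orthogonal hyperbolic pairs. So if $A_d$ is not a section of $G$, then $r(G)\le\max\{8,d\}$ and $b(G)\le\max\{71,d+1\}$. For $G\ne1$, Theorem~\ref{t:rank} now gives
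\[
\rho(G)\le20+\tfrac12d+5(\tfrac32d+18)\sigma(G)\le(8d+110)\sigma(G).
\]

Every finite group embeds in an alternating group. Hence a class satisfying (ii) omits some $A_d$, and (i) follows. Conversely, the prime number theorem gives $\Sigma_{k+1}\sim\frac12k^2\log k$. By Lemma~\ref{l:alt}, for $n=\Sigma_{k+1}-1$ we have
\begin{equation}\label{e:alt}
\sigma(A_n)\le k,\qquad\rho(A_n)=P(n)\sim\tfrac14k^2 .
\end{equation}
So (i) fails for the class of all finite groups.
\end{proof}

\begin{cor}
Fix $r$. As $k\to\infty$, the largest value of $\rho(G)$ over the groups with $r(G)\le r$ and $\sigma(G)\le k$ is asymptotic to $\frac14k^2$.
\end{cor}

\begin{proof}
For such a group and large $k$, Lemma~\ref{l:alt} gives $b(G)\le\Sigma_{k+1}+1$. By Theorem~\ref{t:rank}, $\rho(G)\le(\frac14+o(1))k^2$. The groups in (\ref{e:alt}) attain this.
\end{proof}

\section{Sharpness of the cubic bound}\label{s:sharp}

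Schinzel's \emph{Hypothesis H} \cite{ss} is the following conjecture. Let $f_0,\dots,f_n\in\mathbb Z[t]$ be irreducible over $\mathbb Q$, with positive leading coefficients, and suppose that no prime divides all the values of $f_0\cdots f_n$. Then there are infinitely many positive integers $t$ for which $f_0(t),\dots,f_n(t)$ are all prime.

We use it to prescribe the factorizations of the numbers $\Phi_i(q)$.

\begin{lem}\label{l:H}
Assume Hypothesis H. Let $L$ be a finite set of primes containing all primes up to $n+1$, and for each $s\in L$ let $i_s$ be a divisor of $s-1$. Then there is a prime $q\notin L$ such that
\begin{enumerate}
\item[\rm(i)] $q$ has order $i_s$ modulo $s$, for every $s\in L$;
\item[\rm(ii)] for $1\le i\le n$, the number $\Phi_i(q)$ has exactly one prime divisor outside $L$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Chinese Remainder Theorem there is an integer $a\ge2$ of order $i_s$ modulo $s$ for all $s\in L$. Let $d_i$ be the largest divisor of $\Phi_i(a)$ whose prime factors all lie in $L$. Put $M=d_1\cdots d_n\prod_{s\in L}s$, and define
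\[
f_0(t)=a+Mt,\qquad f_i(t)=\Phi_i(a+Mt)/d_i\quad(1\le i\le n).
\]
These polynomials have integer coefficients, have positive leading coefficients, and are irreducible over $\mathbb Q$.

If $s\in L$, then $f_i(t)\equiv f_i(0)\not\equiv0\pmod s$ for all $t$ and all $i\geq0$. If $s\notin L$ is prime, choose $t$ so that $a+Mt$ is a primitive root modulo $s$. Its order is $s-1>n$, so $s$ divides none of the $f_i(t)$. Hypothesis H therefore gives $t$ for which all the $f_i(t)$ are prime, and we take $q=f_0(t)$.
\end{proof}

\begin{lem}\label{l:div}
Let $n_1,\dots,n_t$ be positive integers with sum at most $u$, and let $D$ be the set of positive integers dividing at least one of them. For every $x>0$, at most $u/x$ members of $D$ exceed $x$. Consequently $|D|\le2\sqrt u$.
\end{lem}

\begin{proof}
A divisor of $n_j$ exceeding $x$ has a cofactor less than $n_j/x$, so there are at most $n_j/x$ such divisors. Sum over $j$. For the last assertion take $x=\sqrt u$.
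\end{proof}

\begin{thm}\label{t:lower}
Assume Hypothesis H. For every sufficiently large $k$ there is a simple group $T=\PSL_n(q)$ with $\sigma(T)\le k$ and $\rho(T)\ge k^3/16$.
\end{thm}

\begin{proof}
Let $n$ be large. For each $i$ with $n/2<i\le n$, use Dirichlet's theorem to choose a set $L_i$ of
\[
\lfloor2\sqrt n-2\sqrt{n-i}\rfloor
\]
primes, all greater than $n+1$ and congruent to $1$ modulo $i$, in such a way that the sets $L_i$ are disjoint. Let $L_0$ be the set of primes up to $n+1$. Apply Lemma~\ref{l:H} to the union $L$ of all these sets, with $i_s=s-1$ for $s\in L_0$ and $i_s=i$ for $s\in L_i$. Let $q$ be the resulting prime, and put $T=\PSL_n(q)$.

Every prime in $L_i$ divides $q^i-1$ and exceeds $n$, so it divides $|T|$. Hence
\begin{equation}\label{e:rho}
\rho(T)\ge\sum_{n/2<i\le n}|L_i|=\Bigl(1-\frac{\sqrt2}3\Bigr)n^{3/2}+O(n).
\end{equation}

To bound $\sigma(T)$, let $g\in\GL_n(q)$. Let $n_1\ge n_2\ge\dots$ be the degrees of the irreducible factors of its characteristic polynomial, and let $D$ be the set of their divisors. If a prime $s\ne q$ divides $o(g)$, then it divides the order of an eigenvalue of $g$, so the order of $q$ modulo $s$ belongs to $D$. By Lemma~\ref{l:H}(ii), at most $|D|$ such primes lie outside $L$.

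If $s\in L_0$ divides $o(g)$, then $s-1\in D$. By Lemma~\ref{l:div} with $x=\sqrt{n\log n}$, there are at most $P(x+1)+n/x=o(\sqrt n)$ such primes. If a prime of $L_i$ divides $o(g)$ for some $i>n/2$, then $i$ divides some $n_j$, which forces $n_1=i$. There are now two cases.

\subparagraph*{Case 1:} $n_1\le n/2$. No prime of $L\setminus L_0$ divides $o(g)$, and $|D|\le2\sqrt n$. So $o(g)$ has at most $2\sqrt n+o(\sqrt n)$ prime divisors.

\subparagraph*{Case 2:} $n_1=i>n/2$. The number $i$ has $o(\sqrt n)$ divisors, and the other degrees add up to $n-i$. So $|D|\le2\sqrt{n-i}+o(\sqrt n)$. The number of prime divisors of $o(g)$ is therefore at most
\[
|L_i|+2\sqrt{n-i}+o(\sqrt n)\le2\sqrt n+o(\sqrt n).
\]

The error terms depend only on $n$. Thus $\sigma(T)\le\sigma(\GL_n(q))\le(2+o(1))\sqrt n$. Since $1-\sqrt2/3>\frac12$, we can fix $\eta>0$ with $(1-\eta)^{3/2}(1-\sqrt2/3)>\frac12$. Take $n=\lfloor(1-\eta)k^2/4\rfloor$. For large $k$ we then have $\sigma(T)\le k$, and (\ref{e:rho}) gives $\rho(T)\ge k^3/16$.
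\end{proof}

Let $R(k)$ be the largest value of $\rho(G)$ over all finite groups with $\sigma(G)\le k$. Theorems~\ref{t:main} and~\ref{t:lower} combine as follows.

\begin{cor}
We have $R(k)\le(\frac14+o(1))k^3$. If Hypothesis H holds, then $R(k)\ge\frac1{16}k^3$ for all large $k$, so that $R(k)$ has exact order of growth $k^3$.
\end{cor}

\begin{remark}\label{r:need}
Any family of groups showing that the exponent exceeds $2$ has an arithmetic consequence. Suppose that $\delta>0$ is fixed, and that $\rho(G)\ge\sigma^{2+\delta}$ with $\sigma=\sigma(G)$ sufficiently large. By Lemma~\ref{l:small} and Theorem~\ref{t:rank}, $G$ has a classical composition factor of rank $\ell\ge\sigma^{1+\delta}/8$, over a field of order $q$, say. By Lemma~\ref{l:blocks}, each of the numbers $q^i-\eps^i$ with $i<\ell$ then has at most $(8\ell)^{1/(1+\delta)}+1$ distinct prime factors. We know of no unconditional result that provides such prime powers $q$ for arbitrarily large $\ell$.
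\end{remark}

\section*{Open problems}

Without Hypothesis H, the best lower bound we have for $R(k)$ is the quadratic one in (\ref{e:alt}). Remark~\ref{r:need} shows what an improvement by a power of $k$ would involve, but a smaller gain may be easier.

\begin{ques}
Can it be proved unconditionally that $R(k)/k^2$ is unbounded?
\end{ques}

Under Hypothesis H, the constants in Sections~\ref{s:cubic} and~\ref{s:sharp} differ by a factor of $4$. Neither argument is optimal, since neither takes exact account of the divisors shared by different blocks.

\begin{ques}
Assuming Hypothesis H, does $R(k)/k^3$ converge, and to what limit?
\end{ques}

Finally, Theorem~\ref{t:lower} concerns only the colouring of $\mathcal D(G)$ by element orders. Other colourings may need far fewer colours.

\begin{ques}
What is the best bound for $\chi(\mathcal D(G))$ in terms of $\omega(\mathcal D(G))$?
\end{ques}

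\end{document}
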